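\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}
\title{The complexity of classifying UHF $L^p$-operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that (complete) isomorphism and (complete) commensurability of simple, separable, monotracial UHF $L^p$-operator algebras are complete analytic equivalence relations, for every $p\in[1,\infty)$ and every supernatural number. This is the optimal form of a nonclassification theorem of Gardella and Lupini. We also classify up to isomorphism the infinite tensor products of Phillips on which their proof is based. In that smaller class, isomorphism is never classifiable by countable structures, but it is reducible to a Polish group action. For pairwise coprime matrix sizes, commensurability is not reducible to any such action.
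\end{abstract}

\maketitle

\section{Introduction}

Fix $p\in[1,\infty)$. By an \emph{$L^p$-operator algebra} we mean a separable closed unital subalgebra $A$ of $B(L^p(\lambda))$, where $\lambda$ is a standard probability measure. The algebra $M_k(A)$ is normed through its action on the $p$-direct sum of $k$ copies of $L^p(\lambda)$. The supremum of the norms of the matrix amplifications of a map $\varphi$ is denoted by $\|\varphi\|_{cb}$, and $\varphi$ is \emph{completely bounded} when this is finite.

\begin{definition}
Two $L^p$-operator algebras are \emph{(completely) commensurable} if each admits a (completely) bounded unital homomorphism into the other. They are \emph{(completely) isomorphic} if these homomorphisms can be chosen mutually inverse.
\end{definition}

Let $\bd=(d_n)_{n\in\N}$ be a sequence of integers $d_n\geq2$, where $\N=\{0,1,\dots\}$, and let $M_{\bd}$ be the algebraic tensor product $\bigotimes_nM_{d_n}$. Following Phillips \cite{Ph1,Ph2}, a \emph{UHF $L^p$-operator algebra of type $\bd$} is an $L^p$-operator algebra containing a dense unital copy of $M_{\bd}$. It is \emph{simple} if it has no closed two-sided ideals other than zero and itself, and \emph{monotracial} if it has exactly one continuous unital trace.

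Put $X_n=\{0,\dots,d_n-1\}$ and $X=\prod_nX_n$. For $S\subseteq\N$ write
\[
X_S=\prod_{n\in S}X_n,\qquad M_S=\bigotimes_{n\in S}M_{d_n}\subseteq M_{\bd},\qquad d_S=\prod_{n\in S}d_n,
\]
where $d_S$ is a supernatural number, possibly finite. The algebra $M_{\bd}$ acts on $\ell^p(X)$, with the $n$-th factor acting in the $n$-th coordinate. The resulting \emph{spatial} norms are denoted by $\|\cdot\|_p$.

Suppose that $\W$ is a set of positive functions on $X$, each bounded and bounded away from zero, with $1\in\W$. We regard them as diagonal operators and set
\begin{equation}\label{eq:norm}
\|a\|_{\W}=\sup_{w\in\W}\|waw^{-1}\|_p\qquad(a\in M_k(M_{\bd})).
\end{equation}
If these suprema are finite, we denote the completion of $M_{\bd}$ by $A_{\W}$. For $\bg\in[1,\infty)^{\N}$, the choice of all finite products $w(x)=\prod_{n<m}w_n(x_n)$ with $1\leq w_n\leq\gamma_n$ gives an algebra $A_{\bd}^{\bg}$. These are the algebras of tensor product type, obtained from diagonal similarities, that are studied in \cite[Section 5]{Ph2} and in \cite{GL}.

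Phillips classified the spatial UHF $L^p$-operator algebras by their supernatural number \cite{Ph1}, extending Glimm's theorem \cite{Gl}. In \cite{Ph2} he showed that $A^{\bg}_{\bd}$ is isomorphic to a spatial algebra exactly when $\sum_n(\gamma_n-1)<\infty$. He also found uncountably many isomorphism classes of each type, and asked for classifying invariants \cite[Problem 5.15]{Ph2}. Gardella and Lupini \cite[Theorem 1.5]{GL} proved that, if no term of $\bd$ divides another, then the algebras $A^{\bg}_{\bd}$ are not classifiable by countable structures up to any of the four relations above. Our main result determines the exact complexity of the classification problem for UHF $L^p$-operator algebras, with no assumption on $\bd$.

\begin{theorem}\label{thm:main}
For every $p\in[1,\infty)$ and every $\bd$, each of the following is a complete analytic equivalence relation on the simple, separable, monotracial UHF $L^p$-operator algebras of type $\bd$:
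\begin{enumerate}
\item complete isomorphism;
\item isomorphism;
\item complete commensurability;
\item commensurability.
\end{enumerate}
More precisely, let $E$ be an analytic equivalence relation and let $\theta>1$. There is a Borel assignment $z\mapsto A_z$ of such algebras, all of the form $A_{\W}$, with the following properties. If $z\mathrel{E}z'$, there is an isomorphism $\varphi\colon A_z\to A_{z'}$ with $\|\varphi\|_{cb},\|\varphi^{-1}\|_{cb}\leq\theta$. Otherwise, there is no bounded unital homomorphism $A_z\to A_{z'}$.
\end{theorem}

One may ask whether the algebras $A_z$ can be taken of the form $A^{\bg}_{\bd}$. The answer is negative, and it comes from a complete classification of the latter algebras. This solves Phillips' problem for that family.

\begin{theorem}\label{thm:class}
For all $\bd,\bd'$ and $\bg,\bg'$, the following are equivalent:
\begin{enumerate}
\item $A^{\bg}_{\bd}$ and $A^{\bg'}_{\bd'}$ are completely isomorphic;
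\item $A^{\bg}_{\bd}$ and $A^{\bg'}_{\bd'}$ are isomorphic;
\item there is a bijection $n\mapsto n^*$ between subsets $S$ and $S^*$ of $\N$ such that $d_n=d'_{n^*}$ for $n\in S$, $d_{\N\setminus S}=d'_{\N\setminus S^*}$, and
\[
\sum_{n\in S}|\log\gamma_n-\log\gamma'_{n^*}|+\sum_{n\notin S}\log\gamma_n+\sum_{m\notin S^*}\log\gamma'_m<\infty.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:product}
Fix $\bd$, and regard the four relations between the algebras $A^{\bg}_{\bd}$ as equivalence relations on $[1,\infty)^{\N}$.
\begin{enumerate}
\item None of them is classifiable by countable structures.
\item (Complete) isomorphism is Borel reducible to an orbit equivalence relation, and hence is not complete analytic. If the $d_n$ are pairwise distinct, it is precisely the relation $\sum_n|\log\gamma_n-\log\gamma_n'|<\infty$.
\item If the $d_n$ are pairwise coprime, then (complete) commensurability is not Borel reducible to any orbit equivalence relation.
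\end{enumerate}
\end{theorem}

Part (1) removes the arithmetic hypothesis from \cite{GL}. We do not determine the exact complexity of commensurability within the family $A^{\bg}_{\bd}$. All three theorems include $p=2$, where they concern nonselfadjoint UHF operator algebras on Hilbert space.

We use throughout Phillips' idea that large similarities force bounded elements to be nearly block diagonal \cite[Section 5]{Ph2}. An important point here is that the estimates do not depend on the matrix sizes. Theorem \ref{thm:main} is proved in Sections 2 and 3, Theorem \ref{thm:class} in Sections 4 and 5, and Theorem \ref{thm:product} in Section 6.

\section{Borel complexity theory}

Let $E$ and $F$ be equivalence relations on standard Borel spaces. One says that $E$ is \emph{Borel reducible} to $F$ if some Borel map $f$ satisfies $z\mathrel Ez'\Leftrightarrow f(z)\mathrel Ff(z')$. The relation $E$ is \emph{classifiable by countable structures} if it is Borel reducible to isomorphism of countable structures in a countable language. An \emph{orbit equivalence relation} is one induced by a continuous action of a Polish group on a Polish space. An analytic equivalence relation is \emph{complete} if every analytic equivalence relation is Borel reducible to it. The best known example in analysis is isomorphism of separable Banach spaces \cite{FLR}.

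We parametrize the UHF $L^p$-operator algebras of type $\bd$ by the unital homomorphisms $M_{\bd}\to B(L^p[0,1])$. Listing the images of the matrix units makes these a standard Borel space for the strong operator Borel structure, and the matrix norms are Borel functions of the parameter. A representation on $\ell^p$ of a countable set gives a parameter by amplification. A homomorphism between two completions is coded by assigning to each matrix unit a Cauchy sequence of matrices over $\mathbb Q(i)$. It follows that the four relations in Theorem \ref{thm:main} are analytic. Completeness on the simple monotracial algebras means that the reductions take their values among them.

We will use three known results. The relation $E_1$ is eventual equality of sequences in $(2^{\N})^{\N}$.

\begin{theorem}[Rosendal \cite{Ro}]\label{thm:Ro}
There is an analytic ideal $I$ of subsets of $\N$ such that the relation $z\sd z'\in I$ on $2^{\N}$ is a complete analytic equivalence relation.
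\end{theorem}

\begin{theorem}[Kechris--Louveau \cite{KL}]\label{thm:KL}
The relation $E_1$ is not Borel reducible to any orbit equivalence relation.
\end{theorem}

The third is a consequence of Hjorth's turbulence theorem \cite{Hj}; see \cite[Criterion 2.2]{GL}.

\begin{criterion}\label{crit}
Let $f$ be a Borel map from $[0,\infty)^{\N}$ to the domain of $E$. Assume that $f(\boldsymbol s)\mathrel Ef(\boldsymbol s')$ for $\boldsymbol s-\boldsymbol s'\in\ell^1$, and that every $E$-class has meager preimage. Then $E$ is not classifiable by countable structures.
\end{criterion}

We now express congruence modulo an analytic ideal through continuous maps of a fixed compact space. Put $J=(\N\cup\{\infty\})^{\N}$ and $Y=J\times2^{\N}$. For $u\subseteq\N$, $\alpha\in\N^{\N}$ and $j\in J$, let
\[
u[\alpha,j]=\{i\in u:\alpha(i)\leq j(i)\},\qquad g_{u,\alpha}(j,v)=(j,v\sd u[\alpha,j]).
\]
Each $g_{u,\alpha}$ is an involutive homeomorphism of $Y$.

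\begin{lemma}\label{lem:code}
Let $I$ be an analytic ideal on $\N$. There are upper semicontinuous functions $c^z_n\colon Y\to\{0,\dots,n\}$, for $z\in2^{\N}$ and $n\in\N$, such that for each $n$ the function $c_n^z$ depends on at most one coordinate of $z$, and the following hold.
\begin{enumerate}
\item If $u=z\sd z'\in I$, there is $\alpha$ such that $|c^{z'}_n\circ g_{u,\alpha}-c_n^z|\leq1$ for all $n$.
\item If there are a continuous map $g\colon Y\to Y$ and a constant $C$ with $c_n^{z'}\leq c^z_n\circ g+C$ for all large $n$, then $z\sd z'\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $I$ as the projection of a closed set $D\subseteq2^{\N}\times\N^{\N}$. Passing to partial sums, we may assume that $\alpha$ is nondecreasing whenever $(u,\alpha)\in D$. Call the sets $u[\alpha,j]$ with $(u,\alpha)\in D$ \emph{$j$-small}. For finite $s\subseteq\N$, let $N_j(s)\in\N\cup\{\infty\}$ be the least number of $j$-small sets covering $s$.

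The set of $j$ for which $s$ lies in a single $j$-small set has the form $\bigcup_{a\in Q}\{j:j|_s\geq a\}$ with $Q\subseteq\N^s$. It is clopen, since $Q$ has finitely many minimal elements. Hence $j\mapsto N_j(s)$ is locally constant. We claim that
\begin{equation}\label{eq:cover}
j\in\N^{\N}\ \text{ and }\ \sup_mN_j(v\cap[0,m))<\infty\quad\Longrightarrow\quad v\in I.
\end{equation}
By compactness, $v$ is covered by finitely many limits of $j$-small sets. Let $s=\lim_ku_k[\alpha_k,j]$ be one of them. If $s$ is finite, then $s\subseteq u_k\in I$ for large $k$. Suppose that $s$ is infinite. For each $i\in s$ we eventually have $\alpha_k(i)\leq j(i)$, so by monotonicity $(\alpha_k)$ is pointwise bounded. A subsequence of $(u_k,\alpha_k)$ then converges to some $(u,\alpha)\in D$, and $s\subseteq u\in I$. This proves \eqref{eq:cover}.

Consider the following upper semicontinuous functions of $(j,v)\in Y$:
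\begin{itemize}
\item[(i)] for clopen $W\subseteq J$, the function equal to $\infty$ if $j\in W$, and to $0$ otherwise;
\item[(ii)] for $i\in\N$, the function equal to $\infty$ if $j(i)=\infty$ and $v(i)=z(i)$, and to $0$ otherwise;
\item[(iii)] for $m\in\N$ and $s\subseteq[0,m)$, the function $N_j((v\sd s)\cap[0,m))$.
\end{itemize}
List them in an order independent of $z$, each infinitely often. Let $c_n^z$ be the minimum of $n$ and the $n$-th function.

For (1), choose $\alpha$ with $(u,\alpha)\in D$. The map $g_{u,\alpha}$ carries the functions (i) and (ii) for $z$ to those for $z'$. It changes $v$ by one $j$-small set, so it changes the functions (iii) by at most $1$.

For (2), the repetitions show that the assumed inequality holds for the untruncated functions. By (i), $g(j,z')=(j,\sigma(j))$ for a continuous map $\sigma\colon J\to2^{\N}$. By (ii), the compact set $\{j:\sigma(j)(i)\neq z(i)\}$ contains no point with $j(i)=\infty$. Thus there is $b(i)\in\N$ with $j(i)<b(i)$ on this set. The sequence $b\in\N^{\N}$ satisfies $\sigma(b)=z$. Applying (iii) at $(b,z')$ with $s=z\cap[0,m)$ gives $N_b((z\sd z')\cap[0,m))\leq C$ for all $m$. We conclude by \eqref{eq:cover}.
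\end{proof}

\section{Completeness}

Put $r_n=d_0\cdots d_{n-1}$, and abbreviate $M_{[0,n)}$ to $M_{<n}$. The \emph{$n$-block} of $x\in X$ is the set $[x]_n=\{y:y_k=x_k\text{ for all }k\geq n\}$. It has $r_n$ points, and $P_{n,x}$ denotes the coordinate projection of $\ell^p(X)$ onto it. Every $A_{\W}$ acts contractively on $\ell^p(X)$. Formula \eqref{eq:norm} extends to $A_{\W}$ by continuity, so this action is faithful. The closure of the diagonal matrices is $C(X)$ with the supremum norm. We write $a(x,y)$ for the matrix entries of $a\in A_{\W}$, and $\Phi(a)\in C(X)$ for its diagonal.

\begin{lemma}\label{lem:simple}
Every $A_{\W}$ is a simple, monotracial UHF $L^p$-operator algebra of type $\bd$.
\end{lemma}

\begin{proof}
On matrices over $M_{<n}$, the norm \eqref{eq:norm} depends only on the restrictions of the members of $\W$ to the $n$-blocks. These form a separable set of diagonal matrices. So countably many weights and countably many tail equivalence classes determine all the matrix norms, and $A_{\W}$ is an $L^p$-operator algebra. The integral of $\Phi(a)$ against the uniform product measure is a continuous trace. It is the only one, by density of $M_{\bd}$.

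Let $\Phi_n(a)$ be the average of $uau$ over the diagonal matrices $u\in M_{<n}$ with entries $\pm1$. The maps $\Phi_n$ are contractive and agree with $\Phi$ on $M_{<n}$, so they converge pointwise to $\Phi$. Hence $\Phi$ preserves closed ideals. If $a\neq0$, then $a(x,y)\neq0$ for some tail equivalent $x$ and $y$, so $\Phi(av)\neq0$ for some matrix unit $v$. A nonzero closed ideal therefore meets $C(X)$ nontrivially. It then contains a nonzero idempotent of the simple algebra $M_{\bd}$, and so it contains $1$.
\end{proof}

Define recursively
\[
\kappa_n=\prod_{k<n}4^k\beta_k,\qquad\beta_n=(n+1)r_{n+1}\kappa_n.
\]

\begin{definition}\label{def:gauge}
A \emph{gauge} is a sequence of upper semicontinuous functions $\gamma_n\colon X\to[\beta_n,4^n\beta_n]$ with finite range, such that $\gamma_n(x)$ depends only on $x_{>n}=(x_k)_{k>n}$. An algebra $A_{\W}$ is \emph{adapted} to this gauge if
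\begin{itemize}
\item[(a)] $\|P_{n,x}a(1-P_{n,x})\|_p$ and $\|(1-P_{n,x})aP_{n,x}\|_p$ are at most $\|a\|_{\W}/\gamma_n(x)$, for all $a$, $n$ and $x$;
\item[(b)] $\|e_{ij}1_V\|_{\W}\leq\max_V\gamma_n$ for every matrix unit $e_{ij}$ of the $n$-th factor and every nonempty clopen set $V$ depending only on $x_{>n}$.
\end{itemize}
\end{definition}

The next lemma extracts a continuous map of $X$ from an arbitrary bounded unital homomorphism.

\begin{lemma}\label{lem:rigid}
Let $A_{\W}$ and $A_{\W'}$ be adapted to gauges $(\gamma_n)$ and $(\gamma_n')$, and let $\varphi\colon A_{\W}\to A_{\W'}$ be a unital homomorphism of norm $L$. Then there are $n_0\in\N$ and a continuous map $h\colon X\to X$ such that
\[
\gamma_n'(y)\leq2L\,\gamma_n(h(y))\qquad(n\geq n_0,\ y\in X).
\]
\end{lemma}

\begin{proof}
Choose $n_0$ with $20L^2<(n_0+1)^2$. For $n\geq n_0$ we have
\[
\varepsilon_n:=2r_nL^2\kappa_n^2/\beta_n^2<1/(10d_n).
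\]
Fix $n\geq n_0$ and $y\in X$. Put $P=P_{n,y}$ and $T_{n,y}(a)=\operatorname{Tr}(P\varphi(a)P)$. By (a),
\[
\|P\varphi(ab)P-P\varphi(a)P\varphi(b)P\|_p\leq L^2\|a\|\|b\|/\gamma_n'(y)^2.
\]
The trace of an operator on an $r_n$-dimensional space is bounded by $r_n$ times its norm. Therefore
\begin{equation}\label{eq:trace}
|T_{n,y}(ab-ba)|\leq2r_nL^2\|a\|\|b\|/\gamma'_n(y)^2.
\end{equation}

If $U\subseteq X$ is clopen, every eigenvalue $\lambda$ of $P\varphi(1_U)P$ satisfies $|\lambda-\lambda^2|\leq L^2/\beta_n^2$, and so lies within $2L^2/\beta_n^2$ of $\{0,1\}$. Thus $T_{n,y}(1_U)$ is within $\varepsilon_n$ of a unique nonnegative integer $\nu_{n,y}(U)$. As $3\varepsilon_n<1$, the function $\nu_{n,y}$ is finitely additive. Its total mass is $r_n$, so it is a sum of $r_n$ point masses.

The matrix units of $M_{<n}$ have norm at most $\kappa_n$, by (b). Apply \eqref{eq:trace} to $e_{ss'}1_V$ and $e_{s's}1_V$, where $s,s'\in X_{[0,n)}$ and $V\subseteq X_{[n,\infty)}$ is clopen. This gives $\nu_{n,y}(\{s\}\times V)=\nu_{n,y}(\{s'\}\times V)$. Consequently $\nu_{n,y}$ is the counting measure of a single $n$-block $B_n(y)$.

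The functional $T_{n+1,y}$ is the sum of the $d_n$ functionals associated with the $n$-blocks in $[y]_{n+1}$. Since $d_n\varepsilon_n+\varepsilon_{n+1}<1$, the same holds for the measures $\nu$. Hence $B_n(y)\subseteq B_{n+1}(y)$. Let $h(y)$ be the point of $B_{n_0}(y)$ whose first $n_0$ coordinates vanish. Then $B_n(y)=[h(y)]_n$ for all $n\geq n_0$. The diagonal of $\varphi(1_U)$ is continuous, so $y\mapsto\nu_{n_0,y}(U)$ is locally constant for every clopen $U$. Thus $h$ is continuous.

Finally, let $x=h(y)$ and $n\geq n_0$. Choose a clopen neighborhood $V$ of $x$, depending only on the coordinates after $n$, on which $\gamma_n\leq\gamma_n(x)$. Let $i=x_n$ and $j\in X_n\setminus\{i\}$, and put $a=e_{ij}1_V$ and $b=e_{ji}1_V$. Then $ab$ is the indicator of a set containing $B_n(y)$, and $ba$ is the indicator of a set disjoint from it. By (b) and \eqref{eq:trace},
\[
r_n/2\leq r_n-2\varepsilon_n\leq2r_nL^2\gamma_n(x)^2/\gamma_n'(y)^2,
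\]
which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\theta\leq2$. By Theorem \ref{thm:Ro}, we may also assume that $E$ is congruence modulo an analytic ideal $I$. Let $c_n^z$ be as in Lemma \ref{lem:code}. Let $(W_n)$ list, each infinitely often, the subsets of $Y$ of the two forms
\[
W\times2^{\N}\quad(W\subseteq J\text{ clopen}),\qquad\{(j,v):i\in v\}\quad(i\in\N).
\]
Define $\iota\colon Y\to X$ by $\iota(\zeta)_n=1_{W_n}(\zeta)$. For every $n$, the map $\zeta\mapsto\iota(\zeta)_{>n}$ is a homeomorphism onto a closed set. Hence
\[
\gamma^z_n(x)=\begin{cases}\beta_n\theta^{\,n+c_n^z(\zeta)}&\text{if }x_{>n}=\iota(\zeta)_{>n}\text{ for some }\zeta\in Y,\\ \beta_n&\text{otherwise}\end{cases}
\]
defines a gauge. Let $w^z_{n,x}$ equal $\gamma^z_n(x)$ on $[x]_n$ and $1$ elsewhere. Let $\W_z$ consist of all these functions, their inverses and $1$, and put $A_z=A_{\W_z}$.

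Condition (a) of Definition \ref{def:gauge} follows by taking the off-diagonal corners of the conjugates of $a$ by $(w^z_{n,x})^{\pm1}$. For (b), note that $e_{ij}1_V$ is a partial permutation matrix. Its norm is thus bounded by the supremum of the ratios $w(y)/w(y')$, where $w\in\W_z$ and $y,y'\in V$ differ at most in coordinate $n$. For $w=(w^z_{k,x})^{\pm1}$ this ratio is $1$ if $k>n$, at most $\max_V\gamma_n^z$ if $k=n$, and at most $4^k\beta_k\leq\beta_n$ if $k<n$. This proves (b), and shows that the norms are finite. So $A_z$ is adapted to $(\gamma^z_n)$. It is simple and monotracial by Lemma \ref{lem:simple}.

As $z$, $n$, $r$ and the clopen set $U$ vary, there are only countably many sets $\{x\in U:\gamma_n^z(x)=r\}$. Choose a countable union $\Omega$ of tail equivalence classes meeting all the nonempty ones. For a matrix $a$ over $M_{<m}$ with $m\geq n$, the norms of the conjugates of $a$ by $(w^z_{n,x})^{\pm1}$ depend on $x$ only through $x_{<m}$ and $\gamma^z_n(x)$. Thus the direct sum of these conjugations on $\ell^p(\Omega)$, over $n\in\N$ and $x\in\Omega$, represents $A_z$ completely isometrically. Its matrix entries are continuous in $z$, so $z\mapsto A_z$ is Borel.

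Suppose that $u=z\sd z'\in I$, and take $\alpha$ from Lemma \ref{lem:code}(1). Whenever $W_n=\{(j,v):i\in v\}$ with $i\in u$, choose $k(n)>n$ with $W_{k(n)}=\{(j,v):j(i)\geq\alpha(i)\}$. Let $H\colon X\to X$ exchange the values $0$ and $1$ in each such coordinate $n$ for which $x_{k(n)}=1$, and change nothing else. The coordinates $k(n)$ are never changed, so $H$ is an involution. It maps $m$-blocks onto $m$-blocks for every $m$, and $H\circ\iota=\iota\circ g_{u,\alpha}$.

The permutation that $H$ induces on the first $m$ coordinates depends on finitely many further coordinates. Therefore conjugation by $H$ on $\ell^p(X)$ restricts to an automorphism $\varphi$ of $M_{\bd}$. The ratio $\gamma_n^{z'}(Hx)/\gamma_n^z(x)$ lies in $[\theta^{-1},\theta]$, and the function $(w^{z'}_{n,Hx}\circ H)/w^z_{n,x}$ takes only this value and $1$. It follows that $\varphi$ extends to an isomorphism $A_z\to A_{z'}$ with $\|\varphi\|_{cb},\|\varphi^{-1}\|_{cb}\leq\theta$.

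Conversely, suppose that there is a unital homomorphism $A_z\to A_{z'}$ of norm $L$. Take $h$ and $n_0$ from Lemma \ref{lem:rigid}, and increase $n_0$ so that $\theta^{n_0}>2L$. For $\zeta\in Y$ we get $\gamma^z_{n_0}(h(\iota(\zeta)))>\beta_{n_0}$. Hence $h(\iota(\zeta))_{>n_0}=\iota(g(\zeta))_{>n_0}$ for a unique $g(\zeta)\in Y$, and $g$ is continuous. Lemma \ref{lem:rigid} now gives
\[
c_n^{z'}\leq c_n^z\circ g+\log_\theta(2L)\qquad(n\geq n_0).
\]
By Lemma \ref{lem:code}(2), $z\sd z'\in I$.
\end{proof}

\section{Rough isometries}

This section contains the metric part of the proof of Theorem \ref{thm:class}. Objects associated with $\bd'$ carry a prime. Fix positive numbers $t_n$ and $t'_n$. For $F\subseteq\N$, define the \emph{weights} $|F|=\sum_{n\in F}t_n$ and $|F|'=\sum_{n\in F}t'_n$. Give $X$ the extended metric $\rho(x,\tilde x)=|\{n:x_n\neq\tilde x_n\}|$, and define $\rho'$ on $X'$ in the same way. A \emph{rough isometry} is a set $R\subseteq X\times X'$ that projects onto both factors and satisfies, for some constant $C$,
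\[
\rho'(y,\tilde y)\leq\rho(x,\tilde x)+C\quad\text{and}\quad\rho(x,\tilde x)\leq\rho'(y,\tilde y)+C
\]
whenever $a=(x,y)$ and $b=(\tilde x,\tilde y)$ belong to $R$. For such $a$ and $b$ put
\[
\Delta(a,b)=\{n:x_n\neq\tilde x_n\},\qquad\Delta'(a,b)=\{m:y_m\neq\tilde y_m\}.
\]

Fix a rough isometry $R$ and a point $(x^0,y^0)\in R$. Let $R_0$ consist of the pairs in $R$ whose first component is at finite distance from $x^0$. Its projections consist of all points at finite distance from $x^0$ and $y^0$, respectively. We write $F\approx G$ if the relevant weight of $F\sd G$ is $O(1)$. Here and below, the implied constants depend only on $R$ and the weights.

\begin{lemma}\label{lem:match}
There is a bijection $n\mapsto n^*$ between subsets $S$ and $S^*$ of $\N$ such that
\begin{equation}\label{eq:cost}
\sum_{n\in S}|t_n-t'_{n^*}|+|\N\setminus S|+|\N\setminus S^*|'<\infty,
\end{equation}
and $\Delta'(a,b)\approx(S\cap\Delta(a,b))^*$ for all $a,b\in R_0$.
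\end{lemma}

\begin{proof}
\emph{Step 1: $\Delta$ determines $\Delta'$ up to bounded weight.} If $\Delta(a,b)$ and $\Delta(b,c)$ are disjoint, then
\[
|\Delta'(a,b)\cap\Delta'(b,c)|'\leq|\Delta'(a,b)|'+|\Delta'(b,c)|'-|\Delta'(a,c)|'\leq3C.
\]
Call a $4$-cycle in $R_0$ a rectangle if consecutive sides have disjoint sets $\Delta$. No coordinate can change along exactly one side of a cycle. Hence opposite sides of a rectangle have the same set $\Delta'$ up to weight $12C$. We deduce that
\begin{equation}\label{eq:disjoint}
\Delta(a,b)\cap\Delta(c,e)=\emptyset\quad\Longrightarrow\quad\Delta'(a,b)\cap\Delta'(c,e)\approx\emptyset.
\end{equation}
Indeed, let $x,\tilde x,z,\tilde z$ be the first components of $a,b,c,e$. Write $x|z$ for the point equal to $x$ on $\Delta(a,b)$ and to $z$ elsewhere. After lifting to $R_0$, the cycles $(x,\tilde x,\tilde x|z,x|z)$ and $(z,\tilde z,x|\tilde z,x|z)$ are rectangles. Their sides opposite to $(x,\tilde x)$ and $(z,\tilde z)$ meet at $x|z$ and have disjoint sets $\Delta$. This proves \eqref{eq:disjoint}. By symmetry, it also holds with $\Delta$ and $\Delta'$ exchanged.

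Suppose now that $\Delta(a,b)=\Delta(c,e)$, and let $G=\Delta'(a,b)\setminus\Delta'(c,e)$. Choose $a_1\in R_0$ whose second component agrees with that of $b$ on $G$ and with that of $a$ elsewhere. Then $\Delta'(a,a_1)=G$ is disjoint from $\Delta'(a_1,b)$ and from $\Delta'(c,e)$. So $\Delta(a,a_1)$ meets $\Delta(a_1,b)\cup\Delta(a,b)$ in a set of bounded weight. It is also contained in this union. Thus $|\Delta(a,a_1)|=O(1)$, and hence $G\approx\emptyset$.

We obtain a map $H$ on sets of finite weight with $\Delta'(a,b)\approx H(\Delta(a,b))$ and $|H(F)|'=|F|+O(1)$. For disjoint $F$ and $G$, the first estimate above gives $H(F)\cap H(G)\approx\emptyset$ and $H(F\cup G)\approx H(F)\sd H(G)$. Splitting arbitrary $F$ and $G$ into three disjoint pieces, we get
\begin{equation}\label{eq:additive}
H(F\sd G)\approx H(F)\sd H(G).
\end{equation}

\emph{Step 2: $H$ is close to an inverse image map.} This is an instance of the stability of approximate Boolean homomorphisms; compare \cite{Fa}. We use the linearity test of \cite{BLR}, with the Fourier argument of \cite{BCHKS}. Fix $N$, and let $F$ and $G$ be independent uniformly random subsets of $[0,N)$. Put $h_m(F)=-1$ if $m\in H(F)$, and $h_m(F)=1$ otherwise. Let $\epsilon_m$ be the probability that $h_m(F\sd G)\neq h_m(F)h_m(G)$. By \eqref{eq:additive}, $\sum_mt'_m\epsilon_m=O(1)$. Parseval's identity gives
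\[
1-2\epsilon_m=\sum_Z\widehat{h_m}(Z)^3\leq\max_Z\widehat{h_m}(Z).
\]
So there is $Z_m\subseteq[0,N)$ such that $h_m(F)=(-1)^{\#(F\cap Z_m)}$ with probability at least $1-\epsilon_m$. The map $\ell(F)=\{m:\#(F\cap Z_m)\text{ is odd}\}$ preserves symmetric differences, and the average of $|H(F)\sd\ell(F)|'$ is $O(1)$. Write a given $F$ as $G\sd(F\sd G)$ and average over $G$. By \eqref{eq:additive}, this yields $H(F)\approx\ell(F)$ for every $F\subseteq[0,N)$.

Next, place each element of $[0,N)$ in $F$, in $G$ or in neither, independently and with equal probabilities. Then $\ell(F)\cap\ell(G)\approx\emptyset$. If $\#Z_m\geq2$, then $m\in\ell(F)\cap\ell(G)$ with probability at least $2/9$, as one sees by conditioning on all but two elements of $Z_m$. So these $m$ have bounded total weight. Let $\alpha_N(m)$ be the element of $Z_m$ if $Z_m$ is a singleton, and $\infty$ otherwise. Then $H(F)\approx\alpha_N^{-1}(F)$ for $F\subseteq[0,N)$, uniformly in $N$.

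Let $\alpha\colon\N\to\N\cup\{\infty\}$ be a pointwise limit of a subsequence of $(\alpha_N)$. By Fatou's lemma, $H(F)\approx\alpha^{-1}(F)$ for finite $F$. The same follows for every $F$ of finite weight, since $H(F)\approx H(F\cap[0,N))$ for large $N$.

\emph{Step 3: the bijection.} Put $K_n=\alpha^{-1}(n)$. All finite subsums of $\sum_n(t_n-|K_n|')$ are $O(1)$, so this series converges absolutely. Every set $G$ with $|G|'<\infty$ equals some $\Delta'(a,b)$, so it is within bounded weight of a union of sets $K_n$. In particular, the complement of $\bigcup_nK_n$ has finite weight.

Let $S=\{n:K_n\neq\emptyset\}$. For $n\in S$, list $K_n$ in order of nonincreasing weight. Let $n^*$ be its first element, and let $G_n$ consist of its second, fourth, sixth, and further even-numbered elements. Then
\[
|K_n\setminus G_n|'\geq|G_n|'\geq\tfrac12|K_n\setminus\{n^*\}|'.
\]
Every finite union of sets $G_n$ is within bounded weight of a union of sets $K_n$. By the first inequality, this forces $\sum_n|G_n|'<\infty$. By the second, $|\N\setminus S^*|'<\infty$. Both assertions follow.
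\end{proof}

For $a=(x,y)\in R_0$ and $n\in S$, put $a_n=(x_n,y_{n^*})$. We say that $a$ and $b$ \emph{conflict at $n$} if $a_n$ and $b_n$ agree in exactly one component. By Lemma \ref{lem:match}, there is a constant $C_1$ with
\begin{equation}\label{eq:conflict}
|\{n\in S:a\text{ and }b\text{ conflict at }n\}|\leq C_1\qquad(a,b\in R_0).
\end{equation}

It remains to compare $d_n$ with $d'_{n^*}$. The sizes may be unbounded while the weights tend to zero, and we use a degree argument. The idea of turning local combinatorial data into a vector field without zeros is borrowed from \cite{HPV}. We write $\mathbf e(s)=\exp(2\pi\sqrt{-1}\,s)$.

\begin{lemma}\label{lem:size}
The set $\{n\in S:d_n\neq d'_{n^*}\}$ has weight at most $12C_1$.
\end{lemma}

\begin{proof}
Let $F$ be a nonempty finite subset of this set. For $n\in F$, put $Q_n=[0,d_n]\times[0,d'_{n^*}]$. If $\Gamma\subseteq X_n\times X'_{n^*}$ is a partial bijection, define a continuous function on $Q_n$ by
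\[
\psi_\Gamma(s,t)=\mathbf e\Big(\sum_{(i,j)\in\Gamma}\langle s-i\rangle\langle t-j\rangle\Big),\qquad\langle s\rangle=\min(1,\max(0,s)).
\]
Say that $\Gamma$ \emph{covers} $(s,t)$ if $(s,t)\in[i,i+1]\times[j,j+1]$ for some $i$ in the domain and some $j$ in the range of $\Gamma$. In that case $\psi_\Gamma(s,t)$ is unchanged when $\Gamma$ is enlarged to another partial bijection, because every new summand is $0$ or $1$. If moreover $(s,t)\in\partial Q_n$, then $\psi_\Gamma(s,t)=\omega_n(s,t)$, where
\[
\omega_n(s,0)=\omega_n(0,t)=1,\qquad\omega_n(d_n,t)=\mathbf e(t),\qquad\omega_n(s,d'_{n^*})=\mathbf e(s).
\]
The winding number of $\omega_n$ is $d'_{n^*}-d_n\neq0$. Extend $\omega_n$ to a continuous map $Q_n\to\mathbb C$.

The box $Q=\prod_{n\in F}Q_n$ is a union of unit cubes $\xi=\prod_n[i_n,i_n+1]\times[j_n,j_n+1]$. For each cube, choose $a,b\in R_0$ such that $a_n$ has first component $i_n$ and $b_n$ has second component $j_n$ for all $n\in F$. Put $\Gamma_{\xi,n}=\{a_n,b_n\}$ if $a$ and $b$ do not conflict at $n$, and $\Gamma_{\xi,n}=\{(i_n,j_n)\}$ otherwise. In both cases, $\Gamma_{\xi,n}$ is a partial bijection covering $z_n$ for every $z\in\xi$. Define $\Psi_\xi\colon Q\to\mathbb C^F$ by $\Psi_\xi(z)_n=\psi_{\Gamma_{\xi,n}}(z_n)$.

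Let $z$ belong to two cubes $\xi$ and $\eta$. If no two of the four points chosen for them conflict at $n$, then $\Gamma_{\xi,n}\cup\Gamma_{\eta,n}$ is a partial bijection, so $\Psi_\xi(z)_n=\Psi_\eta(z)_n$. By \eqref{eq:conflict},
\begin{equation}\label{eq:cubes}
|\{n\in F:\Psi_\xi(z)_n\neq\Psi_\eta(z)_n\}|\leq6C_1.
\end{equation}

Take a partition of unity $(\phi_\xi)$ subordinate to the $\varepsilon$-neighborhoods of the cubes, and put $\Psi=\sum_\xi\phi_\xi\Psi_\xi$. For small $\varepsilon$, we have $|\Psi(z)_n-\omega_n(z_n)|<1$ whenever $z_n\in\partial Q_n$. The linear homotopy from $\Psi$ to $z\mapsto(\omega_n(z_n))_n$ then has no zero on $\partial Q$. So $\Psi$ has Brouwer degree $\prod_n(d'_{n^*}-d_n)\neq0$, and it vanishes somewhere. Letting $\varepsilon\to0$, we obtain $z\in Q$ and a probability distribution $(\lambda_\xi)$ on the cubes containing $z$ such that $\sum_\xi\lambda_\xi\Psi_\xi(z)=0$.

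A unimodular random variable with mean zero takes no value with probability greater than $1/2$. Hence, for independent $\xi$ and $\eta$ with distribution $\lambda$, each $n\in F$ belongs to the set in \eqref{eq:cubes} with probability at least $1/2$. Taking expectations gives $|F|\leq12C_1$.
\end{proof}

\section{Classification}

We begin with the Banach algebra form of a perturbation argument of Glimm and Bratteli \cite{Gl,Br}. By a \emph{matrix subalgebra} of a unital Banach algebra we mean a unital copy of some $M_k$. A \emph{core} is a dense union of an increasing sequence of matrix subalgebras.

\begin{lemma}\label{lem:core}
Let $\mathcal N$ be a core of a unital Banach algebra $B$.
\begin{enumerate}
\item If $F\subseteq G$ are matrix subalgebras of $B$ with $F\subseteq\mathcal N$, there are invertible elements $u$, arbitrarily close to $1$ and commuting with $F$, such that $uGu^{-1}\subseteq\mathcal N$.
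\item Every core $\mathcal M$ of $B$ is conjugate to $\mathcal N$ by an invertible element.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Passing to the relative commutant of $F$, we may assume that $F=\mathbb C1$. Let $e_{ij}$ be matrix units for $G$. By holomorphic functional calculus, every idempotent is a limit of idempotents of $\mathcal N$, and close idempotents are conjugate by an element close to $1$. Applying this in successive corners, we may assume that all $e_{ii}$ lie in $\mathcal N$. Choose $v_i\in e_{ii}\mathcal Ne_{11}$ close to $e_{i1}$, with $v_1=e_{11}$, and put $u=\sum_iv_ie_{1i}$. Then $ue_{i1}u^{-1}=v_i$. Moreover $ue_{1i}u^{-1}=(w_iv_i)^{-1}w_i\in\mathcal N$ for any $w_i\in e_{11}\mathcal Ne_{ii}$ close to $e_{1i}$, the inverse being taken in $e_{11}\mathcal Ne_{11}$.

(2) We construct invertible elements $U_k$ and increasing matrix subalgebras $F_k\subseteq U_k\mathcal MU_k^{-1}\cap\mathcal N$, starting from $U_0=1$ and $F_0=\mathbb C1$. Apply (1) alternately to the cores $\mathcal N$ and $U_k\mathcal MU_k^{-1}$. In this way we can arrange that $U_{k+1}U_k^{-1}$ commutes with $F_k$ and is within $2^{-k-1}$ of $1$, that the $F_k$ exhaust $\mathcal N$, and that the $U_k^{-1}F_kU_k$ exhaust $\mathcal M$. The limit of $(U_k)$ is the required element.
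\end{proof}

Put $t_n=\log\gamma_n$ and $t_n'=\log\gamma'_n$. For the next two lemmas, assume that these numbers are positive and that $A^{\bg}_{\bd}$ and $A^{\bg'}_{\bd'}$ are isomorphic. By Lemma \ref{lem:core}, we can identify the two algebras so that $M_{\bd}=M_{\bd'}$. Their norms $\|\cdot\|$ and $\|\cdot\|'$ differ by a factor of at most some $L\geq1$. We do not assume that the spatial norms $\|\cdot\|_p$ and $\|\cdot\|'_p$ are equivalent.

For $x\in X$, the functional $a\mapsto a(x,x)$ restricts on $C(X')$ to a complex measure $\mu_x$, with $\mu_x(X')=1$ and $\|\mu_x\|\leq L$. In the same way, each $y\in X'$ gives a measure $\mu_y'$ on $X$. We denote closed balls for $\rho$ and $\rho'$ by $B(\cdot,r)$.

\begin{lemma}\label{lem:rough}
There are a rough isometry $R\subseteq X\times X'$ and a constant $C_0$ such that, for $(x,y)\in R$ and $s\geq0$,
\begin{equation}\label{eq:tails}
|\mu_x|(X'\setminus B(y,s))\leq C_0\ee^{-s},\qquad|\mu'_y|(X\setminus B(x,s))\leq C_0\ee^{-s}.
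\end{equation}
\end{lemma}

\begin{proof}
Fix $y\in X'$ and $m\in\N$, and let $f(\tilde y)=|\{k<m:\tilde y_k\neq y_k\}|'$. Up to scalars, $\ee^f$ and $\ee^{-f}$ are among the similarities defining $\|\cdot\|'$. Let $g$ and $\tilde g$ be locally constant functions on $X'$, bounded by $1$ and supported on $\{f\leq r\}$ and $\{f>s\}$, respectively. Then
\begin{equation}\label{eq:decay}
\|ga\tilde g\|'_p,\ \|\tilde gag\|'_p\leq\ee^{r-s}\|a\|'.
\end{equation}

Let $x,\tilde x\in X$. Choose $n$ with $g,\tilde g\in M_{<n}$. Let $v\in M_{<n}$ be the matrix unit with row $x_{<n}$ and column $\tilde x_{<n}$, and let $\tilde v$ be its transpose. Both have norm at most $\ee^{\rho(x,\tilde x)}$. The idempotents $P=v\tilde v$ and $\tilde P=\tilde vv$ have norm $1$, and
\[
Pgv\tilde g\tilde P=\mu_x(g)\mu_{\tilde x}(\tilde g)v,\qquad\tilde P\tilde g\tilde vgP=\mu_x(g)\mu_{\tilde x}(\tilde g)\tilde v.
\]
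Since $v\tilde v$ is a nonzero idempotent, one of $\|v\|'_p$ and $\|\tilde v\|'_p$ is at least $1$. Hence \eqref{eq:decay} gives $|\mu_x(g)\mu_{\tilde x}(\tilde g)|\leq L^3\ee^{\rho(x,\tilde x)+r-s}$. Taking suprema over $g$ and $\tilde g$, and letting $m\to\infty$, we obtain
\begin{equation}\label{eq:key}
|\mu_x|(B(y,r))\cdot|\mu_{\tilde x}|(X'\setminus B(y,s))\leq L^3\ee^{\rho(x,\tilde x)+r-s}.
\end{equation}

Now fix $r>0$ with $L^2\ee^{-2r}\leq1/4$, and put $\eta=1/(4L)$. Let $\chi=1_{\{f>r\}}$ and $g=1_{\{f=0\}}$, and choose $n$ with $\chi\in M_{<n}$. If $u\in M_{<n}$ is diagonal with entries $\pm1$, then \eqref{eq:decay} bounds the $(y,y)$ entry of $u\chi u$ by $\|gu\chi\|'_p\|\chi ug\|'_p\leq1/4$. The average of $u\chi u$ over $u$ is $\Phi(\chi)$, which is the function $x\mapsto\mu_x(\chi)$. Letting $m\to\infty$, we get
\[
\Big|\int_X\mu_x(B(y,r))\,d\mu'_y(x)\Big|\geq3/4.
\]
This has the following consequence, since otherwise the integral would have modulus at most $2L\eta=1/2$.
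\begin{itemize}
\item[($*$)] Every Borel set $Z\subseteq X$ with $|\mu'_y|(X\setminus Z)\leq\eta$ contains a point $x_1$ such that $|\mu_{x_1}|(B(y,r))\geq\eta$.
\end{itemize}
Both \eqref{eq:key} and ($*$) also hold with the two sides exchanged.

Let $x\in X$. By ($*$), there is $y$ with $|\mu'_y|(B(x,r))\geq\eta$. By \eqref{eq:key},
\[
|\mu'_y|(X\setminus B(x,s))\leq L^3\eta^{-1}\ee^{r-s}.
\]
The right-hand side equals $\eta$ at $s_0=r+\log(L^3\eta^{-2})$. By ($*$) again, there is $x_1\in B(x,s_0)$ with $|\mu_{x_1}|(B(y,r))\geq\eta$. Then \eqref{eq:key} gives
\[
|\mu_x|(X'\setminus B(y,s))\leq L^3\eta^{-1}\ee^{s_0+r-s}.
\]
Put $C_0=L^3\eta^{-1}\ee^{s_0+r}$, and let $R$ be the set of all pairs satisfying \eqref{eq:tails}. We have shown that $R$ projects onto $X$. By symmetry, it projects onto $X'$.

Let $(x,y),(\tilde x,\tilde y)\in R$ and put $l=\log(2C_0)$. Then $|\mu_x|(B(y,l))$ and $|\mu_{\tilde x}|(B(\tilde y,l))$ are at least $1/2$. For $0\leq s<\rho'(y,\tilde y)-l$, the ball $B(\tilde y,l)$ misses $B(y,s)$, so \eqref{eq:key} yields $1/4\leq L^3\ee^{\rho(x,\tilde x)+l-s}$. Hence $\rho'(y,\tilde y)\leq\rho(x,\tilde x)+2l+\log(4L^3)$. The other inequality is symmetric.
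\end{proof}

Apply Lemma \ref{lem:match} to $R$. By Lemma \ref{lem:size}, we may shrink $S$ so that $d_n=d'_{n^*}$ for all $n\in S$, while \eqref{eq:cost} and \eqref{eq:conflict} remain valid. The next lemma controls the unmatched factors.

\begin{lemma}\label{lem:index}
Let $T\subseteq S$, and suppose that $t_n,t'_{n^*}\geq c>0$ for all $n\in T$. Then, for all large $k$, the set $T_k=T\cap[k,\infty)$ satisfies $d_{\N\setminus T_k}=d'_{\N\setminus T_k^*}$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to show that $d_{\N\setminus T_k}$ divides $d'_{\N\setminus T_k^*}$. Any finitely many factors of one tensor decomposition are contained in the product of finitely many factors of the other. Taking commutants, we see that each tail of one decomposition contains a tail of the other.

\emph{Step 1: matching the letters.} For $n\in T$, let $\mu_{x,n}$ be the marginal of $\mu_x$ on $X'_{n^*}$. It depends only on the coordinates of $x$ in a finite set $V_n\ni n$, and we may take $\min V_n\to\infty$. Write $\delta_j$ for the point mass at $j$. For $(x,y)\in R$, \eqref{eq:tails} gives
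\begin{equation}\label{eq:marginal}
\sum_{n\in T}\|\mu_{x,n}-\delta_{y_{n^*}}\|\leq\frac2c\int\rho'(y,\cdot)\,d|\mu_x|\leq\frac{2C_0}c.
\end{equation}
Call a pair $(x,\tilde x)$ \emph{good at $n$} if $\mu_{x,n}$ and $\mu_{\tilde x,n}$ are at distance less than $1$ from point masses $\delta_j$ and $\delta_{\tilde\jmath}$, and $j=\tilde\jmath$ holds exactly when $x_n=\tilde x_n$. These point masses are necessarily unique. By \eqref{eq:conflict} and \eqref{eq:marginal}, a pair of points at finite distance from $x^0$ fails to be good at only a uniformly bounded number of $n\in T$.

It follows that all pairs are good at all large $n\in T$. Otherwise, we could choose arbitrarily many failures with disjoint sets $V_n$, and combine them into one pair of points equal to $x^0$ outside these sets. So there are $k_0$ and maps $\sigma_n\colon X_n\to X'_{n^*}$, for $n\in T_{k_0}$, such that $\delta_{\sigma_n(x_n)}$ is always the point mass nearest to $\mu_{x,n}$. By \eqref{eq:marginal},
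\begin{equation}\label{eq:sigma}
\sum_{n\in T_{k_0}}\|\mu_{x,n}-\delta_{\sigma_n(x_n)}\|\leq2C_0/c\qquad(x\in X).
\end{equation}

\emph{Step 2: a norm estimate.} For $k\geq k_0$, consider the finite sums $f(y)=\sum_{n\in T_k}f_n(y_{n^*})$ with $0\leq f_n\leq c$. Put $\hat f(x)=\sum_nf_n(\sigma_n(x_n))$, so that $f\in C(X')$ and $\hat f\in C(X)$. Let $\eta_k$ be the supremum of $\|f-\hat f\|'_p$ over these sums. We claim that $\eta_k\to0$.

For complex $|z|\leq1$, we have $\|\ee^{zf}a\ee^{-zf}\|'_p\leq\|a\|'$. Cauchy's estimate gives $\|fa-af\|'_p\leq\|a\|'$. The element $f-\Phi(f)$ is an average of elements $(fu-uf)u$, where $u\in C(X)$ has values $\pm1$. Thus $\|f-\Phi(f)\|'_p\leq L^2$. Also $\|\Phi(f)-\hat f\|_\infty\leq2C_0$ by \eqref{eq:sigma}. Hence $\eta_{k_0}\leq L^2+2LC_0$.

Suppose that the claim fails. Then there are $\varepsilon>0$ and sums $f^1,f^2,\dots$ over disjoint sets of indices, such that the elements $b_i=f^i-\hat f^i$ satisfy $\|b_i\|_p'>\varepsilon$ and lie in the products of pairwise disjoint finite sets of factors of $M_{\bd'}$. We use the Bohnenblust--Karlin inequality \cite{BD}: every operator $b$ on a complex Banach space satisfies
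\[
\|b\|\leq\ee\,\sup\{|\xi^*(b\xi)|:\|\xi\|=\|\xi^*\|=\xi^*(\xi)=1\}.
\]
It gives such pairs $(\xi_i,\xi_i^*)$, in the corresponding finite-dimensional $\ell^p$-spaces and their duals, with $|\xi_i^*(b_i\xi_i)|>\varepsilon/\ee$. Testing on tensor products of these vectors shows that every finite subsum of $\sum_i\xi_i^*(b_i\xi_i)$ has modulus at most $\eta_{k_0}$. This is impossible, and the claim follows.

\emph{Step 3: an intertwiner.} For finite $G\subseteq T_k$, let $u_G$ be the average of $\mathbf e(f/c)\mathbf e(-\hat f/c)$, where $f=\sum_{n\in G}f_n$ and all the values $f_n(j)$ are independent and uniform in $[0,c]$. Differentiating $s\mapsto\mathbf e(sf/c)\mathbf e(-s\hat f/c)$ gives
\[
\|u_G-1\|'_p\leq2\pi L\eta_k/c.
\]
If $G_1$ is disjoint from $G$, then $u_{G\cup G_1}-u_G$ is the average of $\mathbf e(f/c)(u_{G_1}-1)\mathbf e(-\hat f/c)$. Its norm is thus at most $L\|u_{G_1}-1\|'_p$. So, as $G$ increases to $T_k$, the elements $u_G$ converge to an element $u$ of the $\|\cdot\|'_p$-completion $D'$ of $M_{\bd'}$. For large $k$, this element is invertible.

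By invariance of Haar measure on the torus, $gu=u(g\circ\sigma_n)$ for all $n\in T_k$ and all unimodular $g\in C(X'_{n^*})$. By linearity, this holds for all $g\in C(X'_{n^*})$. Let $F\subseteq\N\setminus T_k$ be finite. Then $uM_Fu^{-1}$ commutes with all these functions $g$, and so leaves invariant the subspace
\[
\ell^p(\{y\in X':y_m=0\text{ for all }m\in T_k^*\}).
\]
Compression to this subspace maps $D'$ into the spatial completion of $M'_{\N\setminus T_k^*}$. That algebra therefore contains a unital copy of $M_F$. By Lemma \ref{lem:core}(1), $d_F$ divides $d'_{\N\setminus T_k^*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
An $\ell^1$-perturbation of $(\log\gamma_n)$ does not change the complete isomorphism class \cite[Corollary 3.2]{GL}. Indeed, replacing each $w_n$ by $\min(w_n,\tilde\gamma_n)$ changes the norm of a conjugate by a factor of at most $\prod_n\max(1,\gamma_n/\tilde\gamma_n)$.

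Assume (3). After such perturbations, $\gamma_n=\gamma'_{n^*}$ for $n\in S$, and all other terms of $\bg$ and $\bg'$ equal $1$. Identify each unmatched $X_n$ and $X'_m$ with a product of sets of prime cardinality. Since $d_{\N\setminus S}=d'_{\N\setminus S^*}$, these prime factors can be matched as well. The resulting permutation of coordinates is a bijection $X\to X'$ that implements a completely isometric isomorphism. So (3) implies (1), and clearly (1) implies (2).

Assume (2). Adding $2^{-n}$ to $t_n$ and $t_n'$ affects neither (2) nor (3), so we may assume that these numbers are positive. Take the bijection $S\to S^*$ fixed before Lemma \ref{lem:index}. Only the equality of supernatural numbers remains to be arranged.

For a prime $q$, put $T(q)=\{n\in S:q\mid d_n\}$. Suppose first that $t_n$ is bounded away from zero on $T(q)$. Then so is $t'_{n^*}$, by \eqref{eq:cost}. Apply Lemma \ref{lem:index} to $T(q)$, and cancel the finite contribution of $T(q)\cap[0,k)$ to the exponent of $q$ on both sides. This shows that $q$ has the same exponent in $d_{\N\setminus S}$ and in $d'_{\N\setminus S^*}$.

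For every other prime $q$, choose an infinite subset of $T(q)$ of weight at most $2^{-q}$. Remove all these subsets from $S$. This preserves \eqref{eq:cost} and the equalities of exponents already obtained. It makes each remaining exponent infinite on both sides, and so (3) holds.
\end{proof}

\section{Nonclassification}

Homomorphisms are considerably more flexible than isomorphisms. The first lemma will allow us to change any uniformly bounded collection of parameters.

\begin{lemma}\label{lem:flex}
Let $Z\subseteq\N$ be infinite. There is a unital endomorphism $\psi$ of $M_{\bd}$ with the following property. For every $n$, the space $X$ is partitioned into classes identified with $X_{[0,n)}$, in such a way that $\psi(a)$ acts as $a$ on each class for all $a\in M_{<n}$. On each class, at most one coordinate outside $Z$ is nonconstant.
\end{lemma}

\begin{proof}
We construct increasing finite sets $G_n\supseteq[0,n)$ and partitions of $X_{G_n}$ into classes of size $r_n$, starting from $G_0=\emptyset$. View $X_{G_n\setminus Z}$ as a connected graph, in which two points are adjacent if they differ in one coordinate. We require that every class project onto a vertex or an edge, and that every vertex be the projection of some class.

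Given stage $n$, add the index $n$ to $G_n$, and then add finitely many elements of $Z$. Replicate the classes over the new coordinates. By adding enough elements of $Z$, we can put as many classes over each vertex as we wish, without further changing the graph. We now merge the classes in groups of $d_n$.

First use up the classes over each edge, completing the last group with classes over an endpoint. Next go through a spanning tree from the leaves to the root. At each vertex other than the root, make the number of remaining classes divisible by $d_n$, by merging fewer than $d_n$ of them with classes over the parent. The total number of classes is divisible by $d_n$, because $r_{n+1}$ divides $\#X_{G_{n+1}}$. So the number left over the root is also divisible by $d_n$. Finally, merge the remaining classes over each vertex among themselves. If enough elements of $Z$ were added, all these steps are possible and every vertex retains a class.

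Labeling the $d_n$ constituents of each new class by $X_n$ identifies it with $X_{[0,n]}$. The resulting homomorphisms $M_{<n}\to M_{G_n}$ are compatible, and they define $\psi$.
\end{proof}

The second lemma is a version of the $K$-theoretic obstruction in \cite[Section 3]{GL}, with a bound independent of the matrix size.

\begin{lemma}\label{lem:K}
For every $L\geq1$ there is a constant $K(L)$ with the following property. Suppose that the terms of $\bd$ are pairwise coprime, and that there is a unital homomorphism $\varphi\colon A^{\bg}_{\bd}\to A^{\bg'}_{\bd}$ of norm at most $L$. If $\gamma_n=1$, then $\gamma'_n\leq K(L)$.
\end{lemma}

\begin{proof}
Let $P$ be the matrix unit $e_{00}$ of the $n$-th factor. The corner by $P$ of the spatial completion of $M_{\bd}$ is the spatial completion $B$ of $M_{\N\setminus\{n\}}$. The group $K_0(B)$ consists of the rationals whose denominators divide $d_{\N\setminus\{n\}}$, with $[1]=1$. In particular, $[1]$ is not divisible by $d_n$.

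Define $\chi\colon M_{d_n}\to B$ by $\chi(a)=P\varphi(a)P$. The off-diagonal corners of $\varphi(a)$ have spatial norm at most $L\|a\|_p/\gamma_n'$. So $\chi$ is unital, $\|\chi\|\leq L$, and
\[
\|\chi(ab)-\chi(a)\chi(b)\|_p\leq(L/\gamma_n')^2\|a\|_p\|b\|_p.
\]
Suppose that $\gamma'_n$ is large in terms of $L$. For each diagonal idempotent $e\in M_{d_n}$, functional calculus gives an idempotent $\tilde e$ close to $\chi(e)$.

Recall that idempotents $Q$ and $Q'$ are equivalent if there are $v$ and $w$ of norm at most $2L$ with $vw$ and $wv$ close enough to $Q$ and $Q'$, in terms of $L$. Indeed, $QvQ'$ is then left and right invertible between the two corners. For orthogonal $e$ and $f$, apply this to the row and the column with entries $\chi(e),\chi(f)$. It shows that $e\mapsto[\tilde e]$ is additive. Applying it to $\chi(e_{ij})$ and $\chi(e_{ji})$ gives $[\tilde e_{ii}]=[\tilde e_{jj}]$. Hence $[1]=d_n[\tilde e_{00}]$, a contradiction.
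\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
(1) For $\boldsymbol s\in[0,\infty)^{\N}$, put $\gamma_n=\beta_n\exp(\min(s_n,n))$. These constants form an increasing sequence and a gauge. We check that $A^{\bg}_{\bd}$ is adapted to it. Condition (b) of Definition \ref{def:gauge} is immediate. For (a), take $a\in M_{<m}$ with $m\geq n$. Let $w=\prod_{n\leq k<m}w_k$, where $w_k$ equals $1$ at $x_k$ and $\gamma_k$ elsewhere. Then $w=1$ on $[x]_n$, and $w\geq\gamma_n$ on $[x]_m\setminus[x]_n$. Up to scalars, both $w$ and $w^{-1}$ are among the defining similarities, and (a) follows.

If $\boldsymbol s-\boldsymbol s'\in\ell^1$, the corresponding algebras are completely isomorphic. If they are commensurable, Lemma \ref{lem:rigid} gives $C\in\N$ with
\[
|\min(s_n,n)-\min(s'_n,n)|\leq C\qquad(n\in\N).
\]
For fixed $\boldsymbol s$ and $C$, this defines a closed nowhere dense set of sequences $\boldsymbol s'$. Criterion \ref{crit} therefore applies to all four relations.

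(2) If the $d_n$ are pairwise distinct, the bijection in Theorem \ref{thm:class}(3) must be the identity. This gives the last assertion.

For general $\bd$, let $\Gamma$ be the Polish group of automorphisms of the countable algebra $\bigotimes_nM_{d_n}(\mathbb Q)$. Let $\mathcal I$ be the countable set of its finite-dimensional subalgebras. The Polish group $\ell^1(\mathcal I)\rtimes\Gamma$ acts continuously on $\mathbb R^{\mathcal I}$ by translations and permutations. Send $\bg$ to the function $t\in\mathbb R^{\mathcal I}$ equal to $\log\gamma_n$ at the $n$-th tensor factor, and to zero elsewhere.

If Theorem \ref{thm:class}(3) holds, the permutation of coordinates in its proof gives $\sigma\in\Gamma$ with $\sigma t-t'\in\ell^1(\mathcal I)$. Conversely, given such a $\sigma$, let $S$ be the set of $n$ for which $\sigma$ maps the $n$-th factor onto some factor, say the $n^*$-th. The sum in Theorem \ref{thm:class}(3) equals $\|\sigma t-t'\|_1$. Passing to commutants, we see that $\sigma$ maps $M_{\N\setminus S}$ onto $M_{\N\setminus S^*}$, so their supernatural numbers agree. Thus $\bg\mapsto t$ is a Borel reduction. By Theorem \ref{thm:KL}, isomorphism is not complete analytic on this family.

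(3) Partition $\N$ into infinite sets $Z,N_1,N_2,\dots$. Given subsets $z_k\subseteq N_k$, put $\gamma_n=k$ for $n\in z_k$, and $\gamma_n=1$ for all other $n$. We show that this reduces $E_1$ to both commensurability relations.

Suppose that $z_k=z'_k$ for $k>m$, where $m\geq1$, and put $U=Z\cup N_1\cup\dots\cup N_m$. Apply Lemma \ref{lem:flex} to $(d_n)_{n\in U}$ to obtain an endomorphism $\psi$ of $M_U$. Write a defining similarity for $\bg'$ as $w=w_Uw_{\N\setminus U}$. On each class of Lemma \ref{lem:flex}, any two values of $w_U$ have ratio at most $m$. Also $w_{\N\setminus U}$ is a defining similarity for $\bg$. Hence, at every matrix level,
\[
\|w(\psi\otimes\mathrm{id})(a)w^{-1}\|_p\leq m\|w_{\N\setminus U}\,a\,w_{\N\setminus U}^{-1}\|_p\leq m\|a\|_{A^{\bg}_{\bd}}.
\]
The same holds with $\bg$ and $\bg'$ exchanged, so the algebras are completely commensurable.

Suppose instead that $z_k\neq z_k'$ for infinitely many $k$. Exchanging the two sequences if necessary, we may assume that $z'_k\not\subseteq z_k$ infinitely often. Then $\gamma'_n$ is unbounded on $\{n:\gamma_n=1\}$, and Lemma \ref{lem:K} shows that the algebras are not commensurable. Theorem \ref{thm:KL} concludes the proof.
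\end{proof}

\begin{thebibliography}{99}

\bibitem{BCHKS} M. Bellare, D. Coppersmith, J. H{\aa}stad, M. Kiwi, and M. Sudan, \emph{Linearity testing in characteristic two}, IEEE Trans. Inform. Theory \textbf{42} (1996), 1781--1795.

\bibitem{BLR} M. Blum, M. Luby, and R. Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. \textbf{47} (1993), 549--595.

\bibitem{BD} F. F. Bonsall and J. Duncan, \emph{Numerical ranges of operators on normed spaces and of elements of normed algebras}, London Math. Soc. Lecture Note Ser. 2, Cambridge Univ. Press, 1971.

\bibitem{Br} O. Bratteli, \emph{Inductive limits of finite dimensional C*-algebras}, Trans. Amer. Math. Soc. \textbf{171} (1972), 195--234.

\bibitem{Fa} I. Farah, \emph{Approximate homomorphisms}, Combinatorica \textbf{18} (1998), 335--348.

\bibitem{FLR} V. Ferenczi, A. Louveau, and C. Rosendal, \emph{The complexity of classifying separable Banach spaces up to isomorphism}, J. Lond. Math. Soc. (2) \textbf{79} (2009), 323--345.

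\bibitem{GL} E. Gardella and M. Lupini, \emph{Nonclassifiability of UHF $L^p$-operator algebras}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2081--2091. Numbering as in arXiv:1502.05573.

\bibitem{Gl} J. Glimm, \emph{On a certain class of operator algebras}, Trans. Amer. Math. Soc. \textbf{95} (1960), 318--340.

\bibitem{HPV} M. D. Hirsch, C. H. Papadimitriou, and S. A. Vavasis, \emph{Exponential lower bounds for finding Brouwer fixed points}, J. Complexity \textbf{5} (1989), 379--416.

\bibitem{Hj} G. Hjorth, \emph{Classification and orbit equivalence relations}, Math. Surveys Monogr. 75, Amer. Math. Soc., 2000.

\bibitem{KL} A. S. Kechris and A. Louveau, \emph{The classification of hypersmooth Borel equivalence relations}, J. Amer. Math. Soc. \textbf{10} (1997), 215--242.

\bibitem{Ph1} N. C. Phillips, \emph{Simplicity of UHF and Cuntz algebras on $L^p$ spaces}, arXiv:1309.0115.

\bibitem{Ph2} N. C. Phillips, \emph{Isomorphism, nonisomorphism, and amenability of $L^p$ UHF algebras}, arXiv:1309.3694.

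\bibitem{Ro} C. Rosendal, \emph{Cofinal families of Borel equivalence relations and quasiorders}, J. Symbolic Logic \textbf{70} (2005), 1325--1340.

\end{thebibliography}

\end{document}
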